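\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\WA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sW}{\mathsf W}
\newcommand{\act}{\triangleright}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
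\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Finite--dimensional representations of q-W algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of q-W algebras and classify their irreducible finite--dimensional representations at generic $q$. Near a point of the slice conjugate to $t\exp e$, a q-W algebra is the tensor product of a formal Weyl algebra and the completed finite W-algebra of $e$ in the centralizer of $t$. For every central character, the irreducible finite--dimensional representations correspond, with dimensions preserved, to those of the finite W-algebras attached to the points at which the slice meets a conjugacy class of complementary dimension.
\end{abstract}

\maketitle

\section{Introduction}

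The aim of this paper is to establish the relation between q-W algebras and ordinary finite W-algebras, and to use it to classify the irreducible finite--dimensional representations of the former.

To an element $s$ of the Weyl group of a complex simple group $G$, Sevostyanov attached a transversal slice $\Sigma=N_sZs^{-1}\simeq NZs^{-1}N/N$ to the conjugacy classes, with a Poisson structure obtained by reduction \cite{S6}. The q-W algebras quantize these slices \cite{S10}. The reduction is made explicit by the projection operators of \cite{S13}, and their quantum versions lead in \cite{Sbook} to a Skryabin type equivalence.

As is stressed in \cite{S10}, a q-W algebra is in general not a deformation of a finite W-algebra. Even the labels differ: conjugacy classes in the Weyl group on one side, nilpotent orbits on the other. So the theory of finite--dimensional modules over finite W-algebras \cite{L1,L2,LO,P2} could not be transferred. For a Coxeter element the q-W algebra is the centre of the quantum group, and a quantum version of the subregular W-algebra of $\mathfrak{sl}_3$ is studied in \cite{LL}. We know of no description of the finite--dimensional representations for general $s$.

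In Section \ref{quant} we quantize the reduction $NZs^{-1}N/N$ directly and obtain a finitely generated algebra $W_q^s$ over $\CC[[h]]$, $q=e^h$. Its classical limit is $\CC[\Sigma^\circ]$, where $\Sigma^\circ\subset\Sigma$ is the part lying over the big cell of $Z$. If $s$ fixes no root then $\Sigma^\circ=\Sigma$. In \cite{S10,Sbook} one reduces instead with respect to a subalgebra $\m\subset\n={\rm Lie}\,N$ and a character. Proposition \ref{unique} shows that the choice does not matter $h$--adically: any quantization of $\Sigma^\circ$ which receives the quantum $\n$--invariants, as a reduction by $\m$ does, has the same $h$--adic completion as $W_q^s$. We do not compare the uncompleted models.

Our first result is local. Suppose that $x\in\Sigma^\circ$ is conjugate to $t\exp e$, where $t$ is semisimple and $e$ is a nilpotent element of its centralizer $\g^t$. Let $O_x$ be the conjugacy class of $x$. Theorem \ref{local} gives an isomorphism
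\begin{equation}\label{intro}
(W_q^s)^\wedge_x\simeq\WA_k\hot\widehat{\sW}_h(\g^t,e),\qquad 2k=\dim O_x-\codim\Sigma .
\end{equation}
Here $\WA_k$ is a formal Weyl algebra and $\widehat\sW_h(\g^t,e)$ is a completed form of the finite W-algebra $\sW(\g^t,e)$. Thus a single q-W algebra is glued from finite W-algebras of several different Lie algebras.

The main result is the classification, Theorem \ref{main}. We work over the algebraic closure $\KK$ of $\CC((h))$ and put
$$
\Sigma_0=\{x\in\Sigma:\dim O_x=\codim\Sigma\}.
$$
Consider a central character $tq^{2\mu}$ which tends to $t$ as $q\to1$. The irreducible finite--dimensional representations of $W_q^s\otimes\KK$ with this central character correspond to pairs $(x,M)$. Here $x\in\Sigma_0$ is conjugate to $t\exp e$, and $M$ is an irreducible finite--dimensional $\sW(\g^t,e)$--module with infinitesimal character $\mu$. The correspondence preserves dimensions and comes from an equivalence of categories. A central character without a limit at $q=1$ has the same number of irreducible representations of each dimension as an explicit one with a limit.

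Two global facts are needed to pass from (\ref{intro}) to the classification. First, a representation whose central character has a limit cannot itself have a pole at $q=1$ (Proposition \ref{bounded}). The reason is that the Cayley transform in the r--matrix determines $s$, so that a zero of the Poisson bracket cannot move to a smaller Bruhat cell. Second, if the central character has a pole, then translation in the direction of the pole preserves dimensions (Proposition \ref{transl}).

Several ideas are borrowed. Formula (\ref{intro}) is modelled on Losev's decomposition theorem \cite{L1}, a quantum form of Weinstein's splitting \cite{We}. Reducing by $N$ in place of a smaller subgroup follows Gan and Ginzburg \cite{GG}. Lemma \ref{eta} is an analogue of the affineness criterion of Deligne and Lusztig \cite[9.7]{DL}. Lemma \ref{serre} is a Serre type vanishing theorem of the kind used in \cite{BK}, and Proposition \ref{transl} adapts translation functors \cite{BG}.

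\section{Quantization of the reduced space}\label{quant}

In this section we construct $W_q^s$ and show that it is a localized quotient of the algebra of quantum $\n$--invariants. We start with the classical objects, following \cite{S6,S13}.

Let $G$ be a complex simple simply connected group with Lie algebra $\g$, maximal torus $H$, Weyl group $W$, root system $\Delta$ and weight lattice $\Lambda$. We identify $\g$ and $\h$ with their duals by the invariant form $(\cdot,\cdot)$ for which short roots have square length $2$. Fix $s\in W$, $s\ne1$. Put $w=s^{-1}$ and choose a representative $\dot w\in G$. Write $\h=\h_0\oplus\h'$, where $\h_0$ is the fixed space of $s$ and $\h'=\h_0^\perp$, and let $\Delta_0=\Delta\cap\h_0$.

Decompose $\h'_{\mathbb R}$ into an orthogonal sum of $s$--invariant planes and lines $\h_1,\h_2,\ldots$, and take generic $h_i\in\h_i$. A root $\alpha\notin\Delta_0$ is declared positive if $(\alpha,h_i)>0$ for the largest $i$ with $\alpha\not\perp\h_i$. Together with a positive system in $\Delta_0$ this defines $\Delta_+$, and hence $B_\pm$, $N_\pm$ and the half--sum $\rho$ of positive roots.

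Let $P=LN\supset B_+$ be the parabolic subgroup whose Levi factor $L$ has root system $\Delta_0$. Let $Z\subset L$ be the connected subgroup whose Lie algebra $\z$ is the orthogonal complement of $\h'$ in $\fl$. Put
$$
N_s=N\cap\dot wN_-\dot w^{-1},\qquad \Sigma=N_sZ\dot w,\qquad \cC=NZ\dot wN .
$$
By Propositions 2.1 and 2.2 of \cite{S6}, conjugation $N\times\Sigma\to\cC$ is an isomorphism and $\Sigma$ is transversal to conjugacy classes. (In \cite{S13} the group $Z$ may be disconnected. The components of that slice are our $\Sigma$ for various $\dot w$.)

Put $Z^\circ=Z\cap B_-B_+$ and $\Sigma^\circ=N_sZ^\circ\dot w$. If $x\in\Sigma_0$ then $O_x\cap\Sigma$ is finite, so $x$ is fixed by the maximal torus $H_0=\exp\h_0$ of $Z$. Its $Z$--component therefore lies in $H_0$, and $\Sigma_0\subset\Sigma^\circ$.

Let $\Delta_w=\{\alpha\in\Delta_+:w\alpha<0\}$.

\begin{lemma}\label{eta}
There is $\eta\in\Lambda\cap\h'$ which is positive on $\Delta_w$ and such that $\theta=(1-w)\eta$ is positive on $\Delta_+\setminus\Delta_0$.
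\end{lemma}

\begin{proof}
The conditions define an open cone, so a real solution suffices. Take $\theta=\sum c_ih_i$ with $0<c_1\ll c_2\ll\cdots$. On $\h_i$ the operator $(1-w)^{-1}$ is a positive multiple of $1-w^{-1}$. If $\alpha\in\Delta_w$ and $i$ is the largest index with $\alpha\not\perp\h_i$, then $((1-w^{-1})h_i,\alpha)=(h_i,\alpha)-(h_i,w\alpha)>0$.
\end{proof}

We fix $\eta$ and $\theta$. The next lemma is a case of the local structure theorem of \cite{BLV}. The statement for schemes follows by pulling back from a representation.

\begin{lemma}\label{lst}
Let $Y$ be an affine $G$--scheme of finite type, and $\sigma\in\CC[Y]$ a highest weight vector of weight $k\theta$, $k>0$. Then $Y_\sigma\to\Spec\CC[Y]^N_\sigma$ is a trivial principal $N$--bundle.
\end{lemma}

For a function $\varphi$ on $G$ define $\nabla\varphi$ and $\nabla'\varphi$ by differentiating $\varphi(e^Yg)$ and $\varphi(ge^Y)$ at $Y=0$, and put $D\varphi=\nabla'\varphi-\nabla\varphi$. Let $P_\pm,P_0$ be the projections of $\g$ onto $\n_\pm,\h$. Let $\kappa$ be the skew--symmetric operator equal to $\frac{1+s}{1-s}$ on $\h'$ and to $0$ on $\h_0$. The Poisson bracket of the manifold $G_*$ of \cite{S13} can be written as
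\begin{equation}\label{br}
\begin{gathered}
\{\varphi,\psi\}=(X_\varphi,D\psi),\\
X_\varphi=2P_+\nabla\varphi+2P_-\nabla'\varphi+(1-\kappa)P_0\nabla\varphi+(1+\kappa)P_0\nabla'\varphi .
\end{gathered}
\end{equation}
The reduced bracket on $\Sigma$ makes the restriction $\CC[G]^N\to\CC[\Sigma]$ a Poisson map. Note that
\begin{equation}\label{cay}
(1-\kappa)w+(1+\kappa)=0\quad\text{on }\h'.
\end{equation}
A function $\psi$ has weight $\mu$ if $\psi(t^{-1}gt)=t^\mu\psi(g)$ for $t\in H$. If such a function is $ZN$--invariant then $D\psi\in\mu\psi+\n$.

Now let $R=\CC[[h]]$. A bar denotes reduction modulo $h$, and a submodule is called saturated if the quotient is torsion free. Let $U$ be the Drinfeld--Jimbo algebra of $\g$ over $R$, in the conventions of \cite{CP}, with generators $E_i,F_i$, $\h$ and with $K_\lambda=q^\lambda$. Its R--matrix $\cR$ lies in a completion of $U^{\ge0}\otimes U^{\le0}$.

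We write $U^+$, $U_L$, $U_P$ for the subalgebras attached to $\n_+$, $L$, $P$. Let $U_\n\subset U^+$ be the span of the elements with weights outside $\mathbb Z\Delta_0$. For a $U_P$--module $M$, let $M^\n$ be the part killed by $U_\n$. Let $V_\nu$ be the $R$--free module of finite rank with highest weight $\nu$, and $\cO=\bigoplus_\nu\cO_\nu$ the Hopf algebra of matrix coefficients of these modules. For $f\in\cO$ put
$$
l^+(f)=({\rm id}\otimes f)\cR,\qquad l^-(f)=(f\otimes{\rm id})\cR,\qquad \Phi(f)=l^+(f_{(1)})l^-(f_{(2)}).
$$
Summation is understood in Sweedler's notation.

We recall some standard facts \cite{CP,J,JL}. The map $\Phi$ is injective, and $A=\Phi(\cO)$ is a subalgebra stable under the adjoint action $\act$. One has $x\act\Phi(f)=\Phi(f(Sx_{(1)}\,\cdot\,x_{(2)}))$ and
\begin{gather}
\Phi(f'f)=l^+(f_{(1)})\Phi(f')l^-(f_{(2)}),\label{prod}\\
\Phi(f)_{(1)}\otimes\Phi(f)_{(2)}=l^+(f_{(1)})l^-(f_{(3)})\otimes\Phi(f_{(2)}).\label{cop}
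\end{gather}
The centre $Z(A)$ consists of the invariants and is spanned by the images of the quantum traces. It is identified with $R[H]^W$ as follows: it acts by evaluation at $\tau$ on a highest weight vector on which $K_{2\lambda}=\tau^\lambda q^{-2(\lambda,\rho)}$. Over the fraction field of $R$, the isotypic components of $A$ are free over the centre.

The identity $mc=c_{(2)}(S^{-1}c_{(1)}\act m)$ holds in any Hopf algebra. It gives
\begin{align}
m\Phi(f)&=l^+(f_{(2)})\,\big(S^{-1}l^+(f_{(1)})\act m\big)\,l^-(f_{(3)})\label{m1}\\
&=\Phi(f_{(2)})\,\big(S^{-1}l^-(f_{(3)})\,S^{-1}l^+(f_{(1)})\act m\big).\label{m2}
\end{align}
Expanding (\ref{m2}) to first order shows that $A$ quantizes $\CC[G]$ with the bracket (\ref{br}) for $\kappa=0$. To obtain the bracket (\ref{br}) itself we use the twisted product
$$
a\circ b=q^{(\kappa\mu,\mu')/2}ab\qquad(a,b\text{ of weights }\mu,\mu').
$$
Graded ideals and graded subalgebras are the same for both products. Quotients, completions and representations of algebras will refer to $\circ$. Formulas involving the Hopf structure refer to the original product.

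We shall use the following finiteness properties.

\smallskip
\noindent(F) {\em $A$ is noetherian, its isotypic components are finite over $Z(A)$, and $A^\n$ is spanned by the ordered monomials in finitely many weight vectors.}
\smallskip

To see this, filter $A=\bigoplus\Phi(\cO_\nu)$ by the height of $\nu$. The associated graded algebra has components of finite rank. Its reduction is a finitely generated commutative $G$--algebra, so its $N$--invariants are finitely generated \cite{Gr}. Thus the three properties hold for this reduction, with the invariants in place of $Z(A)$, and they lift by Nakayama's lemma in each degree. Note also that $\overline{A^\n}=\CC[G]^N$ by complete reducibility.

Next we quantize $\overline{P\dot wP}$. Let $w=s_{i_1}\cdots s_{i_r}$ be reduced, and let $U_i$ be generated by $U^{\ge0}$ and $F_i$. Let $\cJ\subset\cO$ be the annihilator of the subcoalgebra
$$
\cT=U_PU_{i_1}\cdots U_{i_r}U_P .
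$$
It is a saturated ideal, stable under left and right translations by $U_P$, and $\cO/\cJ$ is $h$--adically separated.

Let $\Lambda_w$ be the set of weights which are nonnegative on $\Delta_w$ and on $\Delta_0\cap\Delta_+$. It contains $\eta$ and all dominant weights. For $\lambda\in\Lambda_w$ consider the module with extremal weight $\lambda$. Let $f_\lambda(x)=v^*_{w\lambda}(xv_\lambda)$ be its matrix coefficient between the extremal vectors of weights $\lambda$ and $w\lambda$. We normalize it so that $\delta_\lambda=\bar f_\lambda$ equals $1$ at $\dot w$.

\begin{lemma}\label{dem}
The ideal of $\overline{P\dot wP}$ is $\bar\cJ$. In $\cO/\cJ$ the element $f_\lambda$ is an eigenvector of weight $\lambda$ for right translations by $U^{\ge0}$, is an eigenvector of weight $w\lambda$ for left translations by $U_L\cap U^{\le0}$, and is killed by left translations by $U_\n$. Moreover, $f_\lambda f_{\lambda'}\in R^\times f_{\lambda+\lambda'}$ in $\cO/\cJ$.
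\end{lemma}

\begin{proof}
We compute spans over the fraction field. If $\nu$ is extremal and $(\nu,\alpha_i)\ge0$, then $U_iv_\nu=U^+v_{s_i\nu}$. Also $U_Pv_\lambda=U^+v_{w_L\lambda}$, where $w_L$ is the longest element for $L$. This element commutes with $w$ and preserves $\Delta_w$. Hence $\cT v_\lambda\subset U_Pv_{w\lambda}$, and dually $v^*_{w\lambda}\cT\subset v_\lambda^*U_P$. Pairing weights with $\theta$, we see that $f_\lambda$ vanishes on $U_\n\cT$ and on $\cT U_\n$. For simple $\alpha_j\in\Delta_0$ we have $E_jv_\lambda=0$ and $v^*_{w\lambda}F_j=0$. This proves the translation properties.

Clearly $\bar\cJ$ vanishes on $\overline{P\dot wP}$. Conversely, the ideal of this variety is generated by the functions $v^*(gv_{k\theta})$, $k>0$, with $v^*$ orthogonal to the Demazure module $U(\n_+)v_{kw\theta}$. The quantum Demazure module $U^+v_{kw\theta}\supset\cT v_{k\theta}$ has the same dimension \cite{Ka}. So these functions lift to $\cJ$.

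Finally, the elements with the translation properties of $f_{\lambda+\lambda'}$ form a saturated submodule of $\cO/\cJ$ containing $f_\lambda f_{\lambda'}$. Its reduction is one--dimensional, because $N(B_-\cap L)\dot wB_+$ is dense in $P\dot wP$. Being separated, this submodule has rank one.
\end{proof}

Put $I=\Phi(\cJ)$, $Q=A/I$ and $d_\lambda=\Phi(f_\lambda)$. The element $d_\lambda$ has weight $(1-w)\lambda$. By Lemma \ref{dem} it represents an element of $Q^\n$. Write $\lambda^0$ for the component of $\lambda$ in $\h_0$.

\begin{lemma}\label{norm}
$I$ is a right ideal of $A$. If $m\in A$ has weight $\mu$ and $U_\n\act m\subset I$, then
\begin{equation}\label{comm}
mI\subset I,\qquad d_\lambda\circ m\equiv q^{2(\lambda^0,\mu)}\,m\circ d_\lambda\pmod I .
\end{equation}
Consequently $Q^\n$ is an algebra, and $d_\lambda\circ d_{\lambda'}\in R^\times d_{\lambda+\lambda'}$ in $Q^\n$.
\end{lemma}

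\begin{proof}
By (\ref{prod}), $l^+(f_{(1)})Il^-(f_{(2)})\subset I$. Since $I$ is $U_P$--stable, (\ref{m1}) shows that it is a right ideal.

For $m$ as in the statement, the same argument shows that, modulo $I$, only the part of $l^+(f_{(1)})$ with weights in $\mathbb Z\Delta_0$ contributes to (\ref{m1}), and hence to (\ref{m2}). So in (\ref{m2}) the function $f$ is translated only by $U_L\cap U^{\le0}$ on the left and by $U^{\ge0}$ on the right. For $f\in\cJ$ this gives $mI\subset I$. For $f=f_\lambda$ it gives $md_\lambda\equiv q^{-(\lambda+w\lambda,\mu)}d_\lambda m$, which is (\ref{comm}) by (\ref{cay}).

The inclusions $IA\subset I$ and $mI\subset I$ show that $Q^\n$ is an algebra. By (\ref{m1}) and (\ref{prod}), $d_\lambda d_{\lambda'}$ is congruent to a power of $q$ times $\Phi(f_\lambda f_{\lambda'})$.
\end{proof}

\begin{lemma}\label{serre}
Let $M$ be a finitely generated torsion free right $A$--module with a compatible locally finite $U_P$--action, graded by weights. If $\mu$ is dominant for $L$, then $H^i(U^+,M)_{\mu+k\theta}=0$ for $i>0$ and $k\gg0$.
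\end{lemma}

\begin{proof}
The Chevalley--Eilenberg resolution lifts to a finite graded free resolution of the trivial $U^+$--module. In particular the cohomology vanishes in degrees above $\dim\n_+$.

Suppose first that $M=F\otimes A$, where $F$ is a $U_P$--module of finite rank. By Nakayama's lemma it suffices to show that $H^i(\n_+,\bar F\otimes\bar V_\nu)_{\mu+k\theta}=0$ for all $\nu$ at once. We may assume that $\bar F$ is an irreducible $L$--module. Then this space is ${\rm Hom}_L(V^L_{\mu+k\theta}\otimes\bar F^*,H^i(\n,\bar V_\nu))$, where $V^L_{\mu+k\theta}$ is the irreducible $L$--module of highest weight $\mu+k\theta$. For large $k$, all highest weights in the first argument are dominant for $G$. By Kostant's theorem none of those in the second argument is.

In general $M$ is a quotient of some $F\otimes A$, and by (F) the kernel is again a module of the same kind. Descending induction on $i$ finishes the proof.
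\end{proof}

Let $\sigma\in Q^\n$ span a rank one $U_P$--module whose weight is a positive multiple of $\theta$. An example is $\sigma=d_\eta$. The $U_L$--module $Q^\n$ is generated by its $U^+$--invariants. So Lemma \ref{serre} for $M=I$ gives
\begin{equation}\label{lift}
a\circ\sigma^k\in{\rm Im}(A^\n\to Q^\n)\qquad\text{for }a\in Q^\n,\ k\gg0 .
\end{equation}

Choose a basis $\lambda_1,\ldots,\lambda_{l'}$ of $\Lambda\cap\h'$ consisting of dominant weights. This is possible since $\theta$ is interior to the dominant cone of $\h'_{\mathbb R}$. By (\ref{comm}) all $d_\lambda$ are normal in $Q^\n$, and those with $\lambda\in\h'$ are central. We define
$$
\widetilde W=Q^\n[d_\lambda^{-1}:\lambda\in\Lambda_w],\qquad W_q^s=\widetilde W/(d_{\lambda_1}-1,\ldots,d_{\lambda_{l'}}-1).
$$

\begin{proposition}\label{flat}
$W_q^s$ is torsion free and quantizes the Poisson algebra $\CC[\Sigma^\circ]$. It is generated by the image of $A^\n$ and the inverses of finitely many elements of that image.
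\end{proposition}

\begin{proof}
The reduction of $Q^\n$ embeds in $\CC[\overline{P\dot wP}]^N$ and contains the restrictions of all elements of $\CC[G]^N$. By (\ref{lift}), a power of $\delta_\eta$ extends to a highest weight vector of $\CC[G]$. By Lemma \ref{lst} the embedding becomes bijective once $\delta_\eta$ is inverted.

For $n,n'\in N$ and $l\in L$, the value $\delta_\lambda(nl\dot wn')$ is the principal minor of $l$ of weight $w\lambda$. Also $\delta_\theta$ vanishes on the boundary of $P\dot wP$. So the reduction of $\widetilde W$ is $\CC[N(L\cap B_-B_+)\dot wN]^N$, and the equations $\delta_{\lambda_i}=1$ cut out $NZ^\circ\dot wN$.

The $d_{\lambda_i}$ are central units with linearly independent weights. Hence $W_q^s$ is isomorphic, as an $R$--module, to a sum of weight spaces of $\widetilde W$. It is therefore torsion free, with reduction $\CC[\Sigma^\circ]$.

In $W_q^s$ the element $d_\eta$ is an invertible scalar. By (\ref{lift}), $A^\n$ and $Q^\n$ have the same image there. It suffices to invert the $d_\lambda$ with $\lambda$ fundamental. This proves the last assertion, and also shows that the bracket is the reduced one.
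\end{proof}

The last result of this section is not used later. It shows that the construction gives the only possible answer.

\begin{proposition}\label{unique}
Let $W'$ be an $h$--adically complete torsion free $R$--algebra with reduction $\CC[\Sigma^\circ]$. Let $\phi:A^\n\to W'$ be a homomorphism which reduces to the restriction of functions. Then $W'$ is isomorphic, as a $Z(A)$--algebra, to the $h$--adic completion of $W_q^s$.
\end{proposition}

\begin{proof}
We first show that $\phi(I^\n)=0$. Otherwise let $k\ge1$ be maximal with $\phi(I^\n)\subset h^kW'$. Then $h^{-k}\phi$ induces a nonzero $\CC[G]^N$--linear map $\varsigma:\overline{I^\n}\to\CC[\Sigma^\circ]$. By Lemmas \ref{serre} and \ref{lst}, its value at $x\in\Sigma^\circ$ is a linear form on the conormal space of $P\dot wP$ at $x$.

By (\ref{lift}) there are $ZN$--invariant functions $\psi$ on $G$ which equal $1$ on $\cC$ and whose weights $\mu$ are Zariski dense in $\h'$. Choose one for which $Y=(1+\kappa)\mu$ has centralizer $L$. Since $\psi|_\Sigma=1$, we have $\varsigma\{f,\psi\}=0$ for all $f\in\overline{I^\n}$.

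By (\ref{br}), $\psi^{-1}\{f,\psi\}=(\nabla f,Y)+(\nabla'f,Y')$ for all functions $f$, where $Y'$ takes values in $\p$. So this vector field lifts the action of $Y$ on $G/P$. At $x$ it kills the $N$--invariants, so it is tangent to the $N$--orbit. Subtracting the conjugation field of a suitable $Y''\in\n$, we obtain a field which vanishes at $x$, acts in the same way on invariants, and lifts $Y-Y''$.

The element $Y-Y''$ is $N$--conjugate to $Y$. Its only zero in $N\dot wP/P$ is therefore a nondegenerate zero on $G/P$. Thus $f\mapsto\{f,\psi\}$ is invertible on the conormal space. So $\varsigma=0$, a contradiction.

It follows that $\phi$ extends to $\widetilde W$. The elements $\phi(d_{\lambda_i})$ are central and congruent to $1$. Using logarithms, choose a homomorphism $c$ from $\Lambda$ to the group of such elements with $c((1-w)\lambda_i)=\phi(d_{\lambda_i})$. The map $a\mapsto c(\mu)^{-1}\phi(a)$, for $a$ of weight $\mu$, factors through $W_q^s$ and is an isomorphism modulo $h$.
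\end{proof}

\section{The local structure of q-W algebras}\label{locsec}

In this section we prove (\ref{intro}). We compare both sides with completions of $A$ at points of the big cell. First we collect some facts on formal quantizations, essentially contained in \cite{L1}.

A formal quantization is a complete torsion free $\CC[[h]]$--algebra $B$ whose reduction is a power series ring in finitely many variables. We also use this notion over extension fields of $\CC$. Examples are the completions $\widehat A_g$ and $(W_q^s)^\wedge_x$ at closed points. Another is the formal Weyl algebra $\WA_k$, with generators $x_i,y_i$, $1\le i\le k$, whose only nonzero commutators are $[y_i,x_i]=h$.

\begin{lemma}\label{darb}
Let $B$ be a formal quantization.

{\rm(i)} Let $B_1\subset B$ be a closed saturated subalgebra containing $2k$ elements whose matrix of Poisson brackets is nondegenerate at the origin. Then $B=\WA_k\hot B'$ with $\WA_k\subset B_1$.

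{\rm(ii)} If $2k$ is the rank of the bracket at the origin, then $B'$ is unique up to an isomorphism fixing the centre of $B$. We denote it by $B^{\rm tr}$.

{\rm(iii)} Let $\cI$ be a saturated right ideal such that $\bar\cI$ is generated by $c$ functions which vanish at the origin and have linearly independent Hamiltonian vectors there. Then $B=\WA_c\hot B'$ with $\cI=\sum y_iB$. In particular $B'\simeq\{b\in B:b\cI\subset\cI\}/\cI$.
\end{lemma}

\begin{proof}
(i) Take $x,y\in B_1$ vanishing at the origin such that $\partial x$ is a unit, where $\partial=h^{-1}[y,\cdot\,]$. Put $\partial'=(\partial x)^{-1}\partial$. For $b\in B_1$ the series $\sum_n(-1)^nx^{n+1}\partial'^{\,n}b/(n+1)!$ is a $\partial'$--antiderivative of $b$ modulo $h$. Hence $\partial$ is surjective on $B_1$, and we can change $x$ so that $[y,x]=h$. Taylor expansion in $x,y$ splits off $\WA_1$ from both $B$ and $B_1$. Now use induction.

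(ii) Give degree $1$ to the generators of $\WA_k$, and degree $2$ to $h$ and the generators of $B'$. After a linear symplectic change, a second system of Weyl generators agrees with the first in degree $1$. Suppose that they first differ in degree $d\ge2$. By the commutation relations and the Poincar\'e lemma, the difference is removed by $\exp(h^{-1}[b,\cdot\,])$ for some $b$ of degree $d+1$. These automorphisms fix the centre and their product converges.

(iii) In the proof of (i) take $y\in\cI$. Then $B=\WA_1\hot B_2$ and $B/yB=B_2[[x]]$. The submodule $\cI/yB$ is stable under $x$ and $\partial/\partial x$, so it equals $\cI_2[[x]]$ for a right ideal $\cI_2$ of $B_2$. Use induction on $c$.
\end{proof}

\begin{lemma}\label{rad}
For $g\in B_-B_+$ the map $T_g^*G\to\g$, $d\varphi\mapsto X_\varphi(g)$, is bijective. Suppose in addition that $g\in NZ^\circ\dot wN$, and let $\mathcal N\subset T_g^*G$ be the preimage of $\n$. Then the radical of the Poisson form on $\mathcal N$ is the conormal space of $\cC$.
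\end{lemma}

\begin{proof}
Write $\nabla,\nabla'$ for the gradients of a covector, so that $\nabla=\Ad(g)\nabla'$. If $X=0$ then $\nabla\in\fb_-$ and $\nabla'\in\fb_+$. For $g=b_-b_+$ this gives $\Ad(b_-^{-1})\nabla=\Ad(b_+)\nabla'=P_0\nabla=P_0\nabla'$. Hence $0=X=2P_0\nabla$ and $\nabla=0$.

Now let $g=nz\dot wn'$ with $z\in Z^\circ$. If $\nabla,\nabla'\in\p$, then their $\fl$--components are related by $\Ad(z\dot w)$. The conormal space of $\cC$ is given by $\nabla,\nabla'\in\n+\h'$. The radical is given by $X\in\n$ and $\nabla'-\nabla\in\p$. The first is contained in the second by (\ref{cay}).

Conversely, in the radical we have $\nabla'\in\fb_+$, so $\nabla,\nabla'\in\p$. On $\z$ the operator $\Ad\dot w$ coincides with $\Ad t_0$ for some $t_0\in H_0$. The $\z$--component of $X$ vanishes. By the first paragraph, applied to the point $zt_0$ of the big cell of $Z$, the $\z$--components of $\nabla$ and $\nabla'$ vanish.
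\end{proof}

In particular the symplectic leaf through $g\in B_-B_+$ is open in $O_g$.

Let $U'$ be the $R$--algebra generated by $l^+(\cO)$ and $l^-(\cO)$, the De Concini--Procesi form \cite{DP}. Its reduction is the algebra of functions on the pairs $(b_-,b_+)\in B_-\times B_+$ with equal $H$--components. Here $l^\pm(f)$ reduces to $f(b_\mp)$. The inclusion $A\subset U'$ reduces to the \'etale map $(b_-,b_+)\mapsto b_-b_+$. So for $g\in B_-B_+$ the algebra $\widehat A_g$ is also a completion of $U'$. After a choice of logarithms it contains $K_\lambda$ for all $\lambda\in\h$.

\begin{proposition}\label{red}
Every $x\in\Sigma^\circ$ is $N$--conjugate to a point $g\in B_-B_+$. For such $g$ there is an isomorphism of $Z(A)$--algebras $\widehat A_g\simeq\WA_j\hot(W_q^s)^\wedge_x$, where $2j=\codim\Sigma$.
\end{proposition}

\begin{proof}
The set $NxB_+$ equals $z_-B_+\dot wB_+$ for some $z_-\in B_-\cap Z$. It meets $B_-B_+$, because $1$ lies in the closure of $B_+\dot wB_+$. This gives $g$.

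Put $B=\widehat A_g$ and $\cI=IB+\sum_i(d_{\lambda_i}-1)B$. Tensor a free resolution of $Q$ with $B$. The resulting complex is exact modulo $h$ in positive degrees, so $B/IB$ is torsion free. Left multiplications by the $d_{\lambda_i}-1$ are commuting endomorphisms of $B/IB$ which reduce to a regular sequence. Hence $\cI$ is saturated, and $\bar\cI$ is the ideal of $\cC$.

By Lemma \ref{rad} and the freeness of the $N$--action, Lemma \ref{darb}(iii) applies with $c=\codim\cC$. Thus $B=\WA_c\hot B'$. Lemma \ref{norm} provides a homomorphism $W_q^s\to B'$.

We construct elements commuting with its image. Let $v^*\in V_\theta^*$ be dual to a vector of weight $\theta-\beta$, and put
$$
u_0=K_\theta\,S\big(l^+(v^*(\,\cdot\,v_\theta))\big),\qquad u=u_0K_{-\kappa\beta}.
$$
All weights of $V_\theta$ other than $\theta$ lie outside $\theta+\mathbb Z\Delta_0$. So the coproduct of $u_0$ is $1\otimes u_0$ plus terms whose first factor lies in $U^{\ge0}$ and has weight outside $\mathbb Z\Delta_0$. Now use $u_0m=((u_0)_{(1)}\act m)(u_0)_{(2)}$. It shows that $uI\subset IB$, and that $u\circ m\equiv m\circ u$ modulo $IB$ whenever $U_\n\act m\subset I$. Hence $u$ defines an element of $B'$ commuting with $W_q^s$.

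At the point $n_-t_1^2n_+$, with $n_\pm\in N_\pm$ and $t_1\in H$, we have
$$
\bar u=t_1^{(1-\kappa)\beta}\,v^*(n_-^{-1}v_\theta).
$$
This function is right $N_+$--invariant and left $N_-\cap L$--invariant. Moreover $2P_0\nabla'\bar u=(1-\kappa)\beta\bar u$ and $2P_0\nabla\bar u=-(1+\kappa)\beta\bar u$. Therefore $X_{\bar u}\in\n$. For fixed $t_1$ the functions $\bar u$ embed the big cell of $G/P$, so their differentials span $\mathcal N$. By Lemma \ref{rad} their matrix of brackets at $g$ has rank $\dim N-c$.

Apply Lemma \ref{darb}(i) to the centralizer of $W_q^s$ in $B'$. We get $B'=\WA_{(\dim N-c)/2}\hot B''$, and $W_q^s$ maps to $B''$. The reduction of $B''$ has $\dim G-c-\dim N=\dim\Sigma$ variables. The map $(W_q^s)^\wedge_x\to B''$ is injective on the cotangent spaces of the reductions, since $\cC\to\Sigma$ is a submersion. So it is an isomorphism. By construction it respects $Z(A)$.
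\end{proof}

Let $\fk$ be a reductive Lie algebra and $e\in\fk\simeq\fk^*$ a nilpotent element. Denote by $\sW(\fk,e)$ the finite W-algebra \cite{P1,GG}. Let $\sW_h(\fk,e)$ be obtained by the same reduction from
$$
\sW_h(\fk,0)=T(\fk)[h]/(ab-ba-h[a,b]).
$$
It quantizes the Slodowy slice. Let $\widehat\sW_h(\fk,e)$ be its completion at $e$. By Losev's theorem \cite{L1}, or by Lemma \ref{darb}(iii),
\begin{equation}\label{losev}
\big(\sW_h(\fk,0)^\wedge_e\big)^{\rm tr}\simeq\widehat\sW_h(\fk,e).
\end{equation}
The Harish-Chandra isomorphism, with the usual $\rho$--shift, turns Weyl group invariant power series in $Y\in\h$ into central elements of $\widehat\sW_h(\fk,e)$. The infinitesimal character $\mu$ corresponds to $Y=h\mu$.

\begin{proposition}\label{trans}
Let $g\in B_-B_+$ be conjugate to $t\exp e$, where $t\in H$ and $e\in\fk=\g^t$ is nilpotent. There is an isomorphism $\widehat A_g^{\,\rm tr}\simeq\widehat\sW_h(\fk,e)$ which sends $\chi\in R[H]^W$ to $\chi(t\exp2Y)$.
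\end{proposition}

\begin{proof}
{\em Step 1: the case $g=t$.} The torus $H$ acts on $\widehat A_t$. The elements $H_\lambda=\frac12\log(t^{-\lambda}K_{2\lambda})$ satisfy $[H_\lambda,a]=h(\lambda,\mu)a$ for $a$ of weight $\mu$. The proof of Lemma \ref{darb}(i) gives Weyl generators $x_\alpha$ of weights $\alpha$, where $\alpha(t)\ne1$, with $[x_\alpha,x_{-\alpha}]=h$ for $\alpha>0$. Their centralizer $B=\widehat A_t^{\,\rm tr}$ contains
$$
H'_\lambda=H_\lambda+\sum_{\alpha>0,\ \alpha(t)\ne1}(\lambda,\alpha)x_{-\alpha}x_\alpha .
$$

The maximal ideal of $B$ is a Lie algebra under $h^{-1}[\cdot,\cdot]$. Differentiating (\ref{br}) at $t$ shows that $b\mapsto2\nabla\bar b(t)$ is a homomorphism from it onto $\fk$. The kernel is pronilpotent. By Whitehead's lemma there is an $H$--equivariant splitting $j$ over $[\fk,\fk]$.

For $\lambda$ in the centre of $\fk$, the element $H'_\lambda$ is central in $B$, and we put $j(\lambda)=H'_\lambda+h(\lambda,\rho)$. Then $j$ extends to an isomorphism $\widehat\sW_h(\fk,0)\simeq B$. For every $\lambda\in\h$ the difference $j(\lambda)-H'_\lambda$ is central in $B$.

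{\em Step 2: the centre.} Factor the weight zero part of $\widehat A_t$ by the closed span of the products $ab$, where $a,b$ have weights $-\mu,\mu$ with $(\mu,\rho)>0$. By the triangular decomposition of $U'$, the quotient is the ring of power series in $h$ and the $H_\lambda$. The quotient map $\gamma$ induces the Harish-Chandra homomorphisms of both $A$ and $B$. Put
$$
Y_\lambda=H_\lambda+h(\lambda,\rho),\qquad Y'_\lambda=\gamma j(\lambda)+h(\lambda,\rho_\fk).
$$

The stabilizer $W_t$ of $t$ is the Weyl group of $\fk$, since $G$ is simply connected. The closure of $\gamma Z(A)$ is $\CC[[Y,h]]^{W_t}$, with $\gamma\chi=\chi(t\exp2Y)$. It is contained in $\gamma Z(B)=\CC[[Y',h]]^{W_t}$. By Galois theory, the two groups of automorphisms defined by the linear actions of $W_t$ on $Y$ and on $Y'$ coincide.

For $\lambda\in\h\cap[\fk,\fk]$, the difference $Y'_\lambda-Y_\lambda$ is invariant by Step 1 and has average zero. So it vanishes. For central $\lambda$ it vanishes by the definition of $j$. This settles the case $g=t$.

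{\em Step 3: expansion along arcs.} Let $B$ be a formal quantization with coordinates $x_i$, and let $x_i(z)\in z\CC[[z]]$ be an arc. The ordered monomials in $h$ and $x_i-x_i(z)$ form a topological basis of $B[[z]]$ over $\CC[[z]]$. Extend scalars to a field $F\supset\CC((z))$ and complete. The result is a formal quantization over $F$, which we call the expansion of $B$ along the arc.

Expansion is compatible with isomorphisms and with completed tensor products. If $B$ is a completion of $A$ or of $\sW_h(\fk,0)$, then its expansion is the completion of the same algebra at the $F$--point given by the arc.

We have $t\in\overline{O}_g$. Choose two arcs in $\overline O_g$, centred at $g$ and at $t$, each of which sends $\Spec\CC((z))$ to the generic point. They exist by resolution of singularities, since $\CC((z))$ has infinite transcendence degree. Embed the two copies of $\CC((z))$ in an algebraically closed field $F$ so that the two embeddings of $\CC(O_g)$ agree. Both arcs then define the same $F$--point. Let $B_F$ be the completion of $A$ at this point.

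The first arc lies in the symplectic leaf of $g$. Hence $B_F^{\rm tr}\simeq\widehat A_g^{\,\rm tr}\hot F$.

For the second arc we use the coordinates of Step 1. The germ of $\overline O_g$ at $t$ is a Poisson subscheme. So it is the product of the symplectic disc and a reduced $\fk$--stable formal subscheme of $\fk$. By Step 2 the latter lies in the nilpotent cone. The functions on that cone have finite multiplicities, so this subscheme is the germ of a closed union of nilpotent orbits. In particular it coincides with its tangent cone. By Luna's slice theorem, that tangent cone is the closure of the orbit of $e$.

The rank of the bracket along the arc is $\dim O_g$. Hence the $\fk$--component of the arc is conjugate to $e$ over $F$. By (\ref{losev}), $B_F^{\rm tr}\simeq\widehat\sW_h(\fk,e)\hot F$.

{\em Step 4: descent.} We have obtained the required isomorphism over $F$. The coefficients of such an isomorphism and of its inverse are the solutions of a countable system of polynomial equations over $\CC$ in countably many unknowns. A solution in $F$ generates a $\CC$--algebra of countable dimension. Such an algebra has a homomorphism to $\CC$, and this gives a complex solution.
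\end{proof}

\begin{theorem}\label{local}
Let $x\in\Sigma^\circ$ be conjugate to $t\exp e$, where $t\in H$ and $e\in\g^t$ is nilpotent. Then
$$
(W_q^s)^\wedge_x\simeq\WA_k\hot\widehat\sW_h(\g^t,e),\qquad 2k=\dim O_x-\codim\Sigma,
$$
and $\chi\in Z(A)=R[H]^W$ corresponds to $\chi(t\exp2Y)$.
\end{theorem}

\begin{proof}
By Proposition \ref{red} and Lemma \ref{darb}, $(W_q^s)^\wedge_x\simeq\WA_k\hot\widehat A_g^{\,\rm tr}$ for some $k$. Apply Proposition \ref{trans} and count variables.
\end{proof}

Setting $h=0$, we see that the formal germ of the Poisson variety $\Sigma$ at $x$ is the product of a symplectic disc and the germ of the Slodowy slice to $e$ in $\g^t$.

\section{Finite--dimensional representations}\label{reps}

In this section we classify the irreducible finite--dimensional representations of $W_q^s\otimes_R\KK$. We treat first the central characters which have a limit at $q=1$, and then reduce the general case to them.

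The field $\KK=\bigcup_n\CC((h^{1/n}))$ carries the valuation $v$ with $v(h)=1$. We write $R'=\CC[[h^{1/n}]]$, enlarging $n$ when necessary, and $\m$ for its maximal ideal. Scalars are extended from $R$ to $R'$ without comment, and a bar now denotes reduction modulo $\m$. Lemma \ref{serre} holds over $R'$ with the same proof.

All representations below are finite--dimensional over $\KK$. A representation of an $R'$--algebra is called {\em bounded} if its image is a finite $R'$--module. For a finitely generated algebra, an extension of bounded representations is bounded, as one sees by rescaling the off--diagonal block.

\begin{lemma}\label{zero}
Let $S$ be a torsion free $R'$--algebra with $[S,S]\subset\epsilon S$, where $0\ne\epsilon\in\m$. The image of a bounded representation of $S$ is a product of local rings. At the corresponding points of $\Spec\bar S$ the bracket induced by $\epsilon^{-1}[\cdot,\cdot]$ vanishes.
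\end{lemma}

\begin{proof}
Let $S_1$ be the image. Idempotents of the commutative algebra $\bar S_1$ lift to $S_1$. If $p$ is such a lift, then $pS_1(1-p)\subset[p,S_1]\subset\epsilon S_1$. So $pS_1(1-p)=0$ by Nakayama's lemma. The same holds for $1-p$, and $p$ is central.

On the summand belonging to a point $y$, all eigenvalues of $a\in S$ reduce to $\bar a(y)$. Since $\epsilon^{-1}[a,b]$ has trace zero there, the bracket vanishes at $y$.
\end{proof}

We call these points the support of the representation. If $S$ acts irreducibly, the support is a single point.

Up to the action of $W$, a central character can be written as $\tau=h^{-\xi}\tau_0$, with $\xi\in\h_{\mathbb Q}$ dominant and $\tau_0\in H(R')$. Put
$$
A^\xi=\bigoplus_\nu h^{(\nu,\xi)}\Phi(\cO_\nu)\otimes R'.
$$
This is a $U$--stable subalgebra of $A\otimes\KK$, commutative modulo $h$. Its associated graded algebra is isomorphic to that of $A$, so it has the properties (F). The character $\tau$ maps its centre to $R'$.

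Let $\pi$ be a representation of $W_q^s$ and $\zeta\in\h'_{\mathbb Q}$. Define a representation $\pi_\zeta$ of $\widetilde W$ by $\pi_\zeta(a)=h^{(\mu,\zeta)}\pi(a)$ for $a$ of weight $\mu$.

\begin{lemma}\label{poly}
Let $\pi$ be irreducible, with central character $\tau$ as above. There is $\zeta$ such that $\pi_\zeta$ is bounded on $(A^\xi)^\n$ and its support $y$ has the following properties.

{\rm(a)} Every weight vector which does not vanish at $y$ has weight in $\h'$.

{\rm(b)} The weights of the $ZN$--invariant weight vectors which do not vanish at $y$ span $\h'$ and include a positive multiple of $\theta$.
\end{lemma}

\begin{proof}
By Proposition \ref{flat}, $A^\n$ acts irreducibly. By (\ref{comm}), elements with weights outside $\h'$ act nilpotently. This gives (a) as soon as $y$ is defined.

Let $a_j$ be weight vectors, of weights $\mu_j$, whose ordered monomials span $(A^\xi)^\n$. A weight $\mu$ of $V_\nu^\n$ satisfies $(\mu,\theta)=(\nu,\theta)$, and this is positive for $\nu\ne0$ since $\g$ is simple. So either $(\mu_j,\theta)>0$ or $a_j$ is central.

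Let $v_j$ be the least valuation of an eigenvalue of $\pi(a_j)$, with $v_j=\infty$ if $\pi(a_j)$ is nilpotent. The polyhedron
$$
\Pi=\{\zeta\in\h'_{\mathbb Q}:(\mu_j,\zeta)+v_j\ge0\ \text{for all }j\}
$$
contains all large multiples of $\theta$. By the Cayley--Hamilton theorem, $\pi_\zeta$ is bounded on $(A^\xi)^\n$ for $\zeta\in\Pi$. So the weight of any element which does not act nilpotently is bounded below on $\Pi$.

By (\ref{lift}) this applies to lifts of $d_\eta^k$ and $d_{\lambda_i}\circ d_\eta^k$, whose weights span $\h'$. Hence $\Pi$ contains no line, and $\theta$ attains its minimum on $\Pi$ at a vertex $\zeta$. The $a_j$ whose inequalities are equalities at $\zeta$ do not vanish at $y$. Their weights span $\h'$, and $\theta$ is a nonnegative rational combination of them.

Take such an $a_j$, and let $M$ be the $Z$--module generated by $\bar a_j$. By (a), evaluation at $y$ is a nonzero vector of $M^*$ fixed by the maximal torus $H_0$ of $Z$. Its $Z$--orbit is therefore closed. So some homogeneous $Z$--invariant polynomial of positive degree does not vanish on it. This is a $ZN$--invariant whose weight is a positive multiple of $\mu_j$, and (b) follows.
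\end{proof}

\begin{proposition}\label{bounded}
An irreducible representation of $W_q^s$ with central character in $H(R')/W$ is bounded.
\end{proposition}

\begin{proof}
Apply Lemma \ref{poly} with $\xi=0$, and put $S_1=\pi_\zeta(A^\n)$. Choose a highest weight vector $\sigma\in A$ of weight $k\theta$, $k>0$, with $\bar\sigma(y)\ne0$. It acts by a unit of $S_1$, so $\pi_\zeta(Q^\n)\subset S_1$ by (\ref{lift}). By Lemma \ref{lst}, the resulting character of $\overline{Q^\n}$ is evaluation at a point $g\in\overline{P\dot wP}$. Let $g\in B_+\dot w'B_+$, where $w'\in W$. We show that $w'=w$.

Let $\lambda$ be dominant. The minor $v^*_{w'\lambda}(\,\cdot\,v_\lambda)$ is $N_+\times N_+$--invariant on the closure of this cell and does not vanish at $g$. By Lemma \ref{lst} it agrees there with some $\varphi\in\CC[G]^N_{\bar\sigma}$ of weight $(1-w')\lambda$. By (a) this weight lies in $\h'$. Hence $w'\lambda-w\lambda\in\h'$.

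At $g$ we have $\nabla\varphi\in\varphi\,w'\lambda+\n_+$ and $\nabla'\varphi\in\varphi\,\lambda+\n_+$. Let $\psi$ be $ZN$--invariant of weight $\mu\in\h'$. By Lemma \ref{zero}, (\ref{br}) and (\ref{cay}),
\begin{align*}
0=\{\varphi,\psi\}(g)&=\big((1-\kappa)w'\lambda+(1+\kappa)\lambda,\mu\big)\,\varphi(g)\psi(g)\\
&=\big((1-\kappa)(w'\lambda-w\lambda),\mu\big)\,\varphi(g)\psi(g).
\end{align*}
By (b), and since $1-\kappa$ is invertible on $\h'$, we get $w'\lambda=w\lambda$. Thus $w'=w$.

It follows that $\delta_\lambda(g)\ne0$ for all dominant $\lambda$, so that $\pi_\zeta(d_\lambda)$ is a unit of $S_1$. In particular $h^{((1-w)\lambda_i,\zeta)}$ is a unit for every $i$. Hence $\zeta=0$ and $\pi(W_q^s)\subset S_1$.
\end{proof}

Call $\mu\in\h\otimes\KK$ {\em small} if all coordinates of $h\mu$ have positive valuation. Then $q^{2\mu}\in H(\KK)$ is defined and reduces to $1$. For each $x\in\Sigma_0$ choose $t_x\in H$ and a nilpotent $e_x\in\g^{t_x}$ such that $x$ is conjugate to $t_x\exp e_x$.

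\begin{theorem}\label{equiv}
Consider the category of finite--dimensional $W_q^s\otimes\KK$--modules whose central characters have no pole at $h=0$. It is equivalent to the direct sum, over $x\in\Sigma_0$, of the categories of finite--dimensional $\sW(\g^{t_x},e_x)\otimes\KK$--modules with small infinitesimal characters. The equivalence preserves the underlying vector spaces. It takes infinitesimal character $\mu$ to central character $t_xq^{2\mu}$.
\end{theorem}

\begin{proof}
By Proposition \ref{bounded} the modules in question are exactly the bounded ones. By Lemma \ref{zero} they decompose according to their supports. Those supported at $x$ are the bounded representations of $(W_q^s)^\wedge_x$, and they exist only if the bracket vanishes at $x$. By Theorem \ref{local} this means that $x\in\Sigma_0$, and then they are the bounded representations of $\sW_h(\g^{t_x},e_x)$ supported at $e_x$.

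It remains to show that a representation of $\sW_h(\fk,e)$ is bounded and supported at $e$ if and only if its infinitesimal characters are small. The ``only if'' part is clear. For the converse we may assume that the representation is irreducible.

Recall the Kazhdan filtration $F_i$ of $\sW(\fk,e)$ \cite{GG,P1}. Its associated graded algebra is the polynomial algebra of functions on the Slodowy slice. The generators have positive degrees $n_j$, and we lift them to elements $\Theta_j$. For $0\ne\epsilon\in\m$, the algebra $S_\epsilon=\sum_i\epsilon^iF_i\otimes R'$ is spanned by the ordered monomials in the $\epsilon^{n_j}\Theta_j$, and it quantizes the slice with parameter $\epsilon^2$. For $\epsilon=h^{1/2}$ it is $\sW_h(\fk,e)\otimes R'$.

If all eigenvalues of all $h^{n_j/2}\Theta_j$ have positive valuation, we are done. Otherwise choose $\epsilon$ with $v(\epsilon)\ge\frac12$ so that the least valuation of an eigenvalue of the $\epsilon^{n_j}\Theta_j$ is $0$. The representation of $S_\epsilon$ is then bounded, and its support is a zero $y\ne e$ of the bracket.

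An invariant polynomial of degree $d$ has Kazhdan degree $2d$, and $\epsilon^2\mu$ reduces to zero. So $y$ is nilpotent. But the symplectic leaves of the slice are open in its intersections with the orbits, and a nilpotent point other than $e$ lies in an orbit of larger dimension than that of $e$. Its leaf has positive dimension, a contradiction.
\end{proof}

We turn to central characters with poles.

\begin{proposition}\label{transl}
Let $\tau=h^{-\xi}\tau_0$ with $\xi\ne0$ dominant, and let $\nu\in\Lambda$ be a positive multiple of $\xi$. There is a dimension preserving bijection between the irreducible representations of $W_q^s$ with central characters $\tau$ and $\tau'=\tau q^{2\nu}$.
\end{proposition}

\begin{proof}
{\em Step 1: a rank one idempotent.} Let $A_\tau$ be the image of $A^\xi$ in the quotient of $A\otimes\KK$ by the central character $\tau$. Its isotypic components are free of finite rank over $R'$, and the ranks are the same for $\tau$ and $\tau'$. Put
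$$
E=V_0\oplus V_\nu,\qquad \cA=\End E\otimes A_\tau .
$$
The algebra $U$ acts on $\cA$ by the adjoint action through the coproduct, with isotypic components of finite rank. By (\ref{cop}) the coproduct gives an equivariant homomorphism $\iota:A^\xi\to\cA$, congruent to $a\mapsto1\otimes a$ modulo $h$. Let $p_0\in\cA$ be the projection onto $V_0$.

The element $\Xi=h^{(\nu,\xi)}\cR_{21}\cR\in\End V_\nu\otimes A_\tau$ is invariant and commutes with $\iota(A^\xi)$. The $2\times2$ minors of $\bar\Xi$ vanish, because every highest weight $\nu'$ of $\bigwedge^2\bar V_\nu$ satisfies $(\nu',\xi)<2(\nu,\xi)$. The trace of $\bar\Xi$ is the reduction of $h^{(\nu,\xi)}\,{\rm ch}\,V_\nu(\tau)$. This is a nonzero constant, because $\nu$ is the only weight of $V_\nu$ at which $(\cdot,\xi)$ is maximal. Thus $\bar\Xi$ is a nonzero multiple of a rank one idempotent.

The ring $R'[\Xi]$ is finite over $R'$. Let $p_1$ be the idempotent of its factor on which $\Xi$ is a unit. Then $\bar p_1$ is the rank one idempotent above, so the reduction of $p_1\cA p_1$ is $\bar A_\tau$. By Nakayama's lemma in each isotypic component, $p_1\iota:A^\xi\to p_1\cA p_1$ is surjective, and it maps the centre to scalars.

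To find these scalars, let $\cA$ act on the tensor product of $E$ and the Verma module with parameter $\tau$. On the product of $v_\nu$ and the highest weight vector, $\Xi$ acts by the unit $h^{(\nu,\xi)}\tau^\nu q^{-2(\nu,\rho)}$. So $p_1$ fixes this vector, on which the centre acts through $\tau'$. Comparing ranks, we obtain
$$
p_0\cA p_0=A_\tau,\qquad p_1\cA p_1=A_{\tau'} .
$$

{\em Step 2: transfer of modules.} Put $\cA_{ij}=p_i\cA^\n p_j$, with the twisted product. Let $M_0$ be an irreducible representation of $W_q^s$ with central character $\tau$. It is an irreducible representation of $\cA_{00}$. Let $M_1$ be the quotient of $\cA_{10}\otimes_{\cA_{00}}M_0$ by the vectors killed by $\cA_{01}$. Then $M_0\oplus M_1$ is a simple module over $\bigoplus_{i,j}\cA_{ij}\otimes\KK$. We claim that $\dim M_1=\dim M_0$.

For this purpose we may twist the action by the element $\zeta$ of Lemma \ref{poly}. Then $\cA_{00}$ preserves an $R'$--lattice $\Gamma_0\subset M_0$, with support $y$. The reductions of $\cA_{10}$ and $\cA_{01}$ consist of the $N$--invariant sections of the line bundle ${\rm Im}\,\bar p_1$ on $\Spec\bar A_\tau$ and of its dual. By (b) and Lemma \ref{lst}, there are $a\in\cA_{10}$ and $b\in\cA_{01}$ with $\overline{ba}(y)\ne0$. So $ba$ is invertible on $\Gamma_0$.

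For any $a'\in\cA_{10}$ we have $a'ba\equiv aba'$ modulo $\m$. Hence $\Gamma_1=\cA_{10}\Gamma_0$ satisfies $\Gamma_1=a\Gamma_0+\m\Gamma_1$. It is separated, since $\cA_{01}$ embeds it in a product of copies of $\Gamma_0$. Therefore $\Gamma_1=a\Gamma_0$, and $a:M_0\to M_1$ is bijective.

{\em Step 3: $M_1$ is a $W_q^s$--module.} We return to the untwisted action and extend scalars to $\KK$. Formula (\ref{m2}) holds in $\cA$, with $A$ acting through $\iota$. So the proof of Lemma \ref{norm} gives (\ref{comm}) for $m\in\cA^\n$, with $I$ replaced by $\iota(I)\cA$. In particular $\mathcal K=\iota(I)\cA\cap\cA^\n$ is a two--sided ideal of $\cA^\n$.

The space $p_0\mathcal Kp_0$ consists of the $\n$--invariants in the image of $I$ in $A_\tau$. Let $\sigma\in A$ be a highest weight vector lifting a power of $d_\eta$. By Lemma \ref{serre}, every element of $p_0\mathcal Kp_0$ lifts to $I^\n$ after multiplication by a power of $\sigma$. Since $\sigma$ is invertible on $M_0$, the space $p_0\mathcal Kp_0$ kills $M_0$. By simplicity all $p_i\mathcal Kp_j$ kill $M_0\oplus M_1$. Hence $I^\n$ kills $M_1$.

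By (\ref{comm}), the lifts to $A^\n$ of the elements $d_\lambda\circ d_\eta^k$ act on the simple module $M_0\oplus M_1$ as normal elements. They are nonzero on $M_0$, so they are invertible. For $\lambda\in\h'$ they are central, and they act on $M_0$ and $M_1$ by the same scalars. By (\ref{lift}) the action of $A^\n$ on $M_1$ extends uniquely to $\widetilde W$, and it factors through $W_q^s$. It is irreducible, with central character $\tau'$.

Steps 2 and 3 are symmetric in the indices $0$ and $1$, and the two constructions are mutually inverse.
\end{proof}

\begin{theorem}\label{main}
Write an arbitrary $\tau\in H(\KK)$ as $\tau=h^{-\xi}t_0q^{2\mu}$, with $\xi\in\h_{\mathbb Q}$, $t_0\in H$ and $\mu$ small. For all $c\in\CC$ outside a countable set, the element $t=t_0\exp(c\xi)$ has the following property.

There is a dimension preserving bijection between the isomorphism classes of irreducible finite--dimensional $W_q^s\otimes\KK$--modules with central character $\tau$ and the pairs $(x,M)$, where

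{\rm(i)} $x\in\Sigma$ satisfies $\dim O_x=\codim\Sigma$ and is conjugate to $t\exp e_x$, with $e_x\in\g^t$ nilpotent;

{\rm(ii)} $M$ is an isomorphism class of irreducible finite--dimensional $\sW(\g^t,e_x)\otimes\KK$--modules with infinitesimal character $\mu$.
\end{theorem}

\begin{proof}
For $\xi=0$ this follows from Theorem \ref{equiv}, since $tq^{2\mu}$ and $tq^{2\mu'}$ are $W$--conjugate exactly when $\mu'\in W_t\mu$.

Let $\xi\ne0$. We may assume that it is dominant. Choose a positive multiple $\nu$ of $\xi$ which is both a weight and a cocharacter. Let $n_d(\tau')$ be the number, possibly infinite, of irreducible representations of dimension $d$ with central character $\tau'$.

The algebra $W_q^s\otimes\KK$ is finitely generated. So its irreducible representations of dimension $d$ are parametrized by a $\KK$--variety of finite type \cite{Pc}, and the central character is a morphism from this variety to $H/W$. Hence $n_d$ is constant on a cofinite subset of the curve $\tau\,\nu(\KK^\times)$.

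By Proposition \ref{transl}, $n_d$ takes the value $n_d(\tau)$ at the infinitely many points $\tau q^{2k\nu}$, $k\ge0$, of this curve. The curve also contains all points $t_0\exp(c\xi)q^{2\mu}$. So for $c$ outside a countable set, $n_d(\tau)=n_d(tq^{2\mu})$ for every $d$. Now apply the case $\xi=0$.
\end{proof}

The modules $M$ in (ii) are well understood. By \cite{L1,L2} they map onto the primitive ideals of the enveloping algebra of $\g^t$ with infinitesimal character $\mu$ whose associated variety is the closure of the orbit of $e_x$. The fibres are the orbits of the component group of the centralizer of $e_x$, and for integral $\mu$ they are determined in \cite{LO}. Moreover, every finite W-algebra has a one--dimensional representation. The proof of this was completed in \cite{P2}. Combining these facts with Theorem \ref{main} we obtain the following.

\begin{corollary}
The algebra $W_q^s\otimes\KK$ has finitely many irreducible finite--dimensional representations with each central character. It has a nonzero finite--dimensional representation if and only if $\Sigma$ meets a conjugacy class of dimension $\codim\Sigma$. Every point of such an intersection is the support of a one--dimensional representation.
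\end{corollary}

\begin{remark}
{\rm By \cite{S12}, every conjugacy class meets $\Sigma_0$ for a suitable slice. So every algebra $\sW(\g^t,e)$ occurs in Theorem \ref{main}.

To see how different Lie algebras occur for the same $s$, take $G$ of type $E_8$ and $s=-1$. Then $\Sigma=N_+\dot w$ has codimension $128$. There are two classes of this dimension: the involutions with centralizer of type $D_8$, and the unipotent class $4A_1$. Both meet the open Bruhat cell $B_+\dot wB_+$ \cite{CCC}, and hence $\Sigma$. Thus the irreducible finite--dimensional representations of $W_q^s$ come from finitely many copies of $U(\mathfrak{so}_{16})$ and of $\sW(E_8,4A_1)$, and both algebras contribute.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} E. Backelin, K. Kremnizer, Quantum flag varieties, equivariant quantum $\mathcal D$-modules, and localization of quantum groups, Adv. Math. 203 (2006).

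\bibitem{BG} J. Bernstein, S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980).

\bibitem{BLV} M. Brion, D. Luna, Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986).

\bibitem{CCC} N. Cantarini, G. Carnovale, M. Costantini, Spherical orbits and representations of $U_\varepsilon(\g)$, Transform. Groups 10 (2005).

\bibitem{CP} V. Chari, A. Pressley, A guide to quantum groups, Cambridge University Press, 1994.

\bibitem{DP} C. De Concini, C. Procesi, Quantum groups, in Lecture Notes in Math. 1565, Springer, 1993.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976).

\bibitem{GG} W. L. Gan, V. Ginzburg, Quantization of Slodowy slices, Int. Math. Res. Not. (2002).

\bibitem{Gr} F. Grosshans, Algebraic homogeneous spaces and invariant theory, Lecture Notes in Math. 1673, Springer, 1997.

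\bibitem{J} A. Joseph, Quantum groups and their primitive ideals, Springer, 1995.

\bibitem{JL} A. Joseph, G. Letzter, Separation of variables for quantized enveloping algebras, Amer. J. Math. 116 (1994).

\bibitem{Ka} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).

\bibitem{LL} M. Li, G. Liu, A quantum version of the finite W-algebra $W_3^{(2)}$, arXiv:2612.05015.

\bibitem{L1} I. Losev, Quantized symplectic actions and W-algebras, J. Amer. Math. Soc. 23 (2010).

\bibitem{L2} I. Losev, Finite-dimensional representations of W-algebras, Duke Math. J. 159 (2011).

\bibitem{LO} I. Losev, V. Ostrik, Classification of finite-dimensional irreducible modules over W-algebras, Compos. Math. 150 (2014).

\bibitem{P1} A. Premet, Special transverse slices and their enveloping algebras, Adv. Math. 170 (2002).

\bibitem{P2} A. Premet, Multiplicity-free primitive ideals associated with rigid nilpotent orbits, Transform. Groups 19 (2014).

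\bibitem{Pc} C. Procesi, Finite dimensional representations of algebras, Israel J. Math. 19 (1974).

\bibitem{S6} A. Sevostyanov, Algebraic group analogues of the Slodowy slices and deformations of Poisson W-algebras, Int. Math. Res. Not. (2011).

\bibitem{S10} A. Sevostyanov, Conjugacy classes in Weyl groups and q-W algebras, Adv. Math. 228 (2011); arXiv:1011.2431.

\bibitem{S12} A. Sevostyanov, Strictly transversal slices to conjugacy classes in algebraic groups, arXiv:1403.4108.

\bibitem{S13} A. Sevostyanov, The structure of q-W algebras, Transform. Groups 25 (2020).

\bibitem{Sbook} A. Sevostyanov, Q-W-algebras, Zhelobenko operators and a proof of De Concini--Kac--Procesi conjecture, arXiv:2102.03208.

\bibitem{We} A. Weinstein, The local structure of Poisson manifolds, J. Differential Geom. 18 (1983).

\end{thebibliography}

\end{document}
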